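\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cO{\mathcal O}
\def\cK{\mathcal K}
\def\cI{\mathcal I}
\def\cW{\mathcal W}

\numberwithin{equation}{section}

\title{Irrational rotations and orbit closures of skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the skew product over an irrational rotation that counts visits to one half of the circle minus visits to the other half. Chen--Rasmussen showed that the orbit of $1/2$ is dense for a certain null set of rotation numbers. For every irrational rotation number and every initial point, we decide whether the forward orbit is dense and we compute its $\omega$-limit set. Up to vertical translation, there are exactly three closures of full orbits. For an arbitrary integer valued step function with mean zero, unbounded Birkhoff sums, and discontinuities on $r$ orbits of the rotation, we show that there are at most $r+1$. This bound is sharp for every $r\geq 2$.
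\end{abstract}
\maketitle

\section{Introduction}

This paper is about the orbit closures of integer skew products over irrational rotations. For the standard example with steps $\pm1$, we find all dense forward orbits and describe the closures of all other orbits. We also give the optimal bound on the number of orbit closures for a general step function.

Let $S^1=\R/\Z$, let $\alpha\in(0,1)$ be irrational, and let $t(x)=x+\alpha$. A right-continuous step function $f:S^1\to\Z$ defines a skew product
\[
T:S^1\times\Z\to S^1\times \Z,\qquad T(x,s)=(tx,s+f(x)).
\]
Its Birkhoff sums $S_n$, for $n\in\Z$, are given by $T^n(x,s)=(t^nx,s+S_n(x))$. We call $s$ the \emph{height} of $(x,s)$, and we write $(x,s)+k=(x,s+k)$ for \emph{vertical translation}. Orbits are two-sided unless they are called forward. Unless stated otherwise,
\[
f=\chi_{[0,1/2)}-\chi_{[1/2,1)}.
\]
Write $\alpha=[0;a_1,a_2,\ldots]$, let $p_n/q_n=[0;a_1,\ldots,a_n]$ be the convergents, and set $\delta_n=q_n\alpha-p_n$.

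Chen--Rasmussen \cite[Theorem 1.1]{CR} showed that the forward orbit of $(1/2,s)$ is dense if $a_1$ is odd and at least $5$ and all other $a_n$ are even and at least $6$. They used this to build infinite cliques of $2$-filling rays on infinite type surfaces. We remove the restrictions on both the rotation number and the initial point:

\begin{theorem}\label{theorem:dense}
Let $\alpha\in(0,1)$ be any irrational number and let $(x,s)\in S^1\times\Z$. The forward orbit $\{T^n(x,s)\}_{n\geq0}$ fails to be dense in $S^1\times \Z$ if and only if
\begin{equation}\label{eqn:digits}
2x\equiv m\alpha+\sum_{n\geq 1,\ q_n\text{ even}} e_n\delta_n \pmod 1
\end{equation}
for some odd integer $m$ and some digits $e_n\in\{-a_{n+1},\,-a_{n+1}+2,\,\ldots,\,a_{n+1}\}$.
\end{theorem}

The series converges because $a_{n+1}|\delta_n|<|\delta_{n-1}|$. Two cases take a particularly simple form.

\begin{corollary}\label{cor:main}
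Let $\alpha\in(0,1)$ be irrational and let $s\in\Z$.
\begin{enumerate}
\item The forward orbit of $(1/2,s)$ is dense if and only if $q_n$ is odd for infinitely many even $n$ and for infinitely many odd $n$.
\item If $q_n$ is odd for all large $n$, then the forward orbit of $(x,s)$ is dense if and only if $x$ lies outside the $t$-orbits of $\alpha/2$ and $(1+\alpha)/2$. For all other $\alpha$, density fails for uncountably many $x$.
\end{enumerate}
\end{corollary}

The condition in (1) holds for almost every $\alpha$, since its failure forces $a_n$ to be even for all large $n$ of one parity. Under the hypotheses of \cite{CR} every $q_n$ is odd. Thus in their setting the conclusion for $1/2$ holds for all points outside two orbits of the rotation. One of these two orbits appears, for particular $\alpha$, in \cite[Example 2.10]{CR}.

An orbit cannot be dense if its Birkhoff sums are bounded on one side, and a good deal is known about this obstruction. Such orbits always exist \cite{Peres}. For $x=0$, Boshernitzan--Ralston \cite{BR} found the $\alpha$ for which the sums are positive, and Ying--Zheng \cite{YZ} found those for which they are bounded on one side. The arithmetic condition in Corollary \ref{cor:main}(1) is the one in \cite{YZ}. Ralston \cite{Ralston} gave a recursive construction of the set $\{x: S_n(x)\geq0 \text{ for all } n\geq 1\}$ for every $\alpha$. For quadratic $\alpha$, Fokkink \cite[Theorem 1.3]{Fokkink} used it to determine when the two orbits in Corollary \ref{cor:main}(2) are the only ones with sums bounded on one side. Theorem \ref{theorem:dense} gives a closed form for this obstruction and shows that there is no other. On the measurable side, $T$ is ergodic for every irrational $\alpha$ \cite{CK, AK}, so almost every orbit is dense. Dolgopyat--Sarig \cite{DS} study which individual orbits equidistribute when $\alpha$ has bounded type.

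Next we describe the orbits which are not dense. Let $\omega(x,s)$ be the set of limit points of the sequence $T^n(x,s)$ as $n\to+\infty$. Let $S_n^-(y)=\lim_{z\uparrow y}S_n(z)$, which equals $S_n(y)$ unless the orbit of $y$ contains a discontinuity of $f$. For $L\in\Z$ set
\[
C_L^+=\Big\{(y,s):\ s+\sup_{n\in\Z}S_n(y)\leq L\ \text{ or }\ s+\sup_{n\in\Z}S^-_n(y)\leq L\Big\},
\]
and define $C_L^-$ in the same way with $\inf$ and $\geq$.

\begin{theorem}\label{theorem:closures}
For every irrational $\alpha$ and every $(x,s)\in S^1\times\Z$, exactly one of the following holds:
\begin{enumerate}
\item the sums $S_n(x)$, $n\geq0$, are unbounded above and below, and $\omega(x,s)=S^1\times\Z$;
\item $L=s+\limsup_{n\to+\infty}S_n(x)$ is finite, and $\omega(x,s)=C_L^+$;
\item $L=s+\liminf_{n\to+\infty}S_n(x)$ is finite, and $\omega(x,s)=C_L^-$.
\end{enumerate}
The closure of the full orbit is given by the same formulas, with $\sup_{n\in\Z}$ and $\inf_{n\in\Z}$ in place of $\limsup$ and $\liminf$.
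\end{theorem}

So up to vertical translation there are three orbit closures. For other step functions, an orbit closure need not be determined by its extreme height. Nevertheless the number of closures is still finite.

\begin{theorem}\label{theorem:general}
Let $\alpha$ be irrational and let $f:S^1\to\Z$ be any right-continuous step function with mean zero whose Birkhoff sums are not uniformly bounded. Let $r$ be the number of $t$-orbits that contain a discontinuity of $f$.
\begin{enumerate}
\item The orbits whose heights are unbounded above and below all have the same closure, up to vertical translation. The corresponding forward orbits are dense in $S^1\times\Z$, unless $f\equiv h\circ t-h \pmod m$ for some $m\geq2$ and some step function $h:S^1\to\Z/m\Z$. In that case no orbit is dense.
\item The remaining orbits have at least $2$ and at most $r$ distinct closures, up to vertical translation.
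\item For every $r\geq2$ there are $\alpha$ and $f$ for which the number of closures in \textup{(2)} equals $r$.
\end{enumerate}
\end{theorem}

For smooth real valued $f$, $\omega$-limit sets were classified by Krygin \cite{Krygin}; see also \cite{MS} for continuous $f$ of bounded variation. The finiteness in Theorem \ref{theorem:general} parallels a theorem of Farre--Landesberg--Minsky \cite{FLM} on horocycle flows on $\Z$-covers of closed hyperbolic surfaces. Our proof of the bound $r$ borrows the idea behind Katok's bound on the number of ergodic measures of a surface flow \cite{Katok}, namely that disjoint orbits have intersection number zero. We apply it in the $\Z$-cover, pairing the orbits that are bounded above with those that are bounded below.

\section{Proof of Theorem \ref{theorem:dense}}\label{sec:dense}

We use the following standard facts about continued fractions \cite{Khinchin}. The sign of $\delta_n$ is $(-1)^n$, and $|\delta_n|<1/q_{n+1}$. We have $q_{n+1}=a_{n+1}q_n+q_{n-1}$ and $\delta_{n+1}=a_{n+1}\delta_n+\delta_{n-1}$. Also $p_{n+1}q_n-p_nq_{n+1}=\pm1$, so $(q_n,\delta_n)$ and $(q_{n+1},\delta_{n+1})$ form a basis of the lattice $\{(k,k\alpha-p):k,p\in\Z\}$. Finally, if $\|\cdot\|$ denotes the distance to $\Z$, then
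\begin{equation}\label{eqn:best}
\|k\alpha\|\geq|\delta_n|\quad\text{for } 0<|k|<q_{n+1}.
\end{equation}

Call $x$ \emph{upper} if $\sup_{n\in\Z}S_n(x)<\infty$, \emph{lower} if $\inf_{n\in\Z}S_n(x)>-\infty$, and \emph{oscillating} if it is neither. These properties depend only on the $t$-orbit of $x$. Since $f(x+1/2)=-f(x)$, the point $x$ is lower if and only if $x+1/2$ is upper. Let $D=\Z\alpha+\{0,1/2\}\subset S^1$ be the union of the orbits of the two discontinuities.

We will locate the upper points using a sequence of towers of arcs. Let
\[
\cO=\{n\geq3: q_n\text{ is odd}\},
\]
and for $n\in\cO$ let $n'$ be the next element of $\cO$. Consecutive denominators are coprime, so $n'$ is $n+1$ or $n+2$. Set $c_n=1/2$ for even $n$ and $c_n=0$ for odd $n$. For $n\in\cO$ and $0\leq k<q_n$, define the open arc
\[
A_{n,k}=\{c_n-k\alpha+\lambda\delta_n: 0<\lambda<1\}.
\]
Also set
\[
\cK_n=\begin{cases}\{(q_{n+1}-q_n)/2\}&\text{if } n'=n+1,\\
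\{bq_{n+1}: b=0,1,\ldots,a_{n+2}\}&\text{if } n'=n+2.\end{cases}
\]
A \emph{chain} starting at $n_0\in\cO$ is a sequence of integers $k_n$, indexed by the $n\in\cO$ with $n\geq n_0$, such that $0\leq k_n<q_n$ and $k_{n'}-k_n\in\cK_n$. Since $\cK_n\subset[0,q_{n'}-q_n]$, the increments of a chain may be chosen freely. We show in Lemma \ref{lemma:nesting} that the arcs $A_{n,k_n}$ of a chain are nested. They therefore converge to a point, the \emph{limit} of the chain.

The theorem will follow from the next two propositions.

\begin{proposition}\label{prop:oscillating}
If $x$ is oscillating, then $\omega(x,s)=S^1\times\Z$ for every $s$.
\end{proposition}

\begin{proposition}\label{prop:chains}
A point is upper if and only if it is the limit of a chain. A point $c\in\{0,1/2\}$ is upper if and only if $c_n=c$ for all large $n\in\cO$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:dense} assuming Propositions \ref{prop:oscillating} and \ref{prop:chains}]
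Let $U$ be the set of upper points. By Proposition \ref{prop:oscillating}, the forward orbit of $(x,s)$ fails to be dense exactly when $x\in U\cup(U+1/2)=U+D$.

Consider a chain starting at $n_0$, with limit $y$, and put $m_n=q_n-2k_n$. This integer is odd, and twice the midpoint of $A_{n,k_n}$ equals $m_n\alpha$ modulo $1$. If $n'=n+1$ then $m_{n'}=m_n$. If $n'=n+2$ and $k_{n'}-k_n=bq_{n+1}$, then $m_{n'}-m_n=e_{n+1}q_{n+1}$, where $e_{n+1}=a_{n+2}-2b$. Hence
\[
2y\equiv m_{n_0}\alpha+\sum_{n>n_0,\ q_n\text{ even}}e_n\delta_n\pmod 1,
\]
and every sequence of digits $(e_n)_{n>n_0}$ allowed in the theorem arises from a chain. The points $x\in y+D$ are exactly those for which $2x-2y$ is an even multiple of $\alpha$ modulo $1$. Each of the finitely many terms of \eqref{eqn:digits} with $n<n_0$ is also an even multiple of $\alpha$ modulo $1$. So by Proposition \ref{prop:chains}, the set $U+D$ is the set of solutions of \eqref{eqn:digits}.
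\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The point $1/2$ is oscillating if and only if neither $0$ nor $1/2$ is upper. By Proposition \ref{prop:chains}, this means that $\cO$ contains infinitely many integers of each parity. This proves (1).

If only finitely many $q_n$ are even, then \eqref{eqn:digits} says that $2x$ is an odd multiple of $\alpha$, which is the first statement of (2). Otherwise infinitely many $\cK_n$ have at least two elements, so uncountably many chains start at a given $n_0$. The arcs of two such chains are eventually disjoint by \eqref{eqn:best}, so at most two of them have the same limit. Thus there are uncountably many upper points.
\end{proof}

We turn to the two propositions. The first lemma holds for any step function $f$ with mean zero, and we will need it in this generality later. Let $V$ be the total variation of $f$ on the circle. The Denjoy--Koksma inequality \cite[Chapter VI]{Herman} states that
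\begin{equation}\label{eqn:DK}
|S_{\pm q_n}(x)|\leq V\quad\text{for all } x \text{ and } n.
\end{equation}
Note also that $|S_n-S_n^-|\leq V$ for all $n$, since an orbit meets each discontinuity at most once.

\begin{lemma}\label{lemma:DK}
Let $f:S^1\to\Z$ be any right-continuous step function with mean zero.
\begin{enumerate}
\item The upper limits of $S_n(x)$ as $n\to+\infty$ and as $n\to-\infty$ are both at least $\sup_{n\in\Z}S_n(x)-V$. The lower limits are both at most $\inf_{n\in\Z}S_n(x)+V$.
\item Upper points and lower points exist.
\item If $x$ is oscillating, then $\omega(x,0)$ meets $\{y\}\times[s,s+V]$ for all $y\in S^1$ and $s\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:DK} we have $|S_{k\pm q_n}(x)-S_k(x)|\leq V$ for all $k$ and $n$, which gives (1).

For (2), suppose that some $x$ is not upper. By (1) there are times $n_i\to+\infty$ with $S_{n_i}(x)=\max_{0\leq n\leq n_i}S_n(x)$. After passing to a subsequence, $t^{n_i}x$ converges to a point $y$ from one side. Since $S_{-k}(t^{n_i}x)\leq0$ for $0\leq k\leq n_i$, we get $S_{-k}(y)\leq V$ for all $k\geq0$. So $y$ is upper by (1). For lower points, replace $f$ by $-f$.

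For (3), let $n$ be large and let $I$ be a half-open arc of length $|\delta_n|+|\delta_{n+1}|$ containing $y$. As $\delta_n$ and $\delta_{n+1}$ have opposite signs, for each $z\in I$ one of $t^{q_n}z$ and $t^{q_{n+1}}z$ lies in $I$. So there are times $0\leq l_1<l_2<\cdots$ with $t^{l_i}x\in I$ and $l_{i+1}-l_i\in\{q_n,q_{n+1}\}$. These gaps are bounded, so by (1) the sequence $S_{l_i}(x)$ is unbounded above and below. Its steps have size at most $V$ by \eqref{eqn:DK}, so it lies in $[s,s+V]$ infinitely often. Thus the closed set $\omega(x,0)$ meets $\overline I\times[s,s+V]$. Now let $n\to\infty$.
\end{proof}

For the rest of this section, $f$ is again $\chi_{[0,1/2)}-\chi_{[1/2,1)}$.

\begin{proof}[Proof of Proposition \ref{prop:oscillating}]
Haar measure on $S^1\times\Z$ is ergodic for $T$ \cite{CK, AK}. Hence there is $y\notin D$ such that $(y,k)$ has a dense orbit for one, and so for every, $k\in\Z$. By Lemma \ref{lemma:DK}(3), the set $\omega(x,s)$ contains some $(y,k)$. All powers of $T$ are continuous at this point, so $\omega(x,s)$ contains its whole orbit. Being closed, $\omega(x,s)$ is all of $S^1\times\Z$.
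\end{proof}

For Proposition \ref{prop:chains} we first look at a single tower. The identity in part (3) below is known; see \cite[Section 2]{Fokkink}.

\begin{lemma}\label{lemma:tower}
Let $n\in\cO$, and write $q=q_n$ and $\delta=\delta_n$.
\begin{enumerate}
\item The arcs $A_{n,k}$, $0\leq k<q$, are pairwise disjoint and contain neither $0$ nor $1/2$.
\item If $x\notin D$, $S_q(x)\leq0$, and $S_{-q}(x)\leq0$, then $x$ lies in some $A_{n,k}$, and $S_q(x)=-1$.
\item For $c\in\{0,1/2\}$ we have $S_q(c+\alpha)=f(c+\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Disjointness follows from \eqref{eqn:best}. If $c_n-k\alpha+\lambda\delta\in\{0,1/2\}$ with $0<\lambda<1$, then doubling gives $(2k-q)\alpha\equiv(2\lambda-1)\delta$. As $q$ is odd, we have $0<|2k-q|\leq q$, and this contradicts \eqref{eqn:best}. This proves (1).

In (2), both sums are odd. So $S_q(x)\leq-1$ and $S_q(x-\delta)=-S_{-q}(x)\geq1$, and therefore
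\[
\sum_{k=0}^{q-1}\big(f(x+k\alpha)-f(x+k\alpha-\delta)\big)=S_q(x)-S_q(x-\delta)\leq-2.
\]
By the choice of $c_n$, the $k$-th term is negative exactly when $x+k\alpha\in A_{n,0}$, that is, when $x\in A_{n,k}$. So this happens for some $k$, and by (1) for only one. The sum is then exactly $-2$, which forces $S_q(x)=-1$.

For (3), let $0<k<q$. The points $c-k\alpha$ and $c+(q-k)\alpha$ are the endpoints of $A_{n,k}$ or of $A_{n,k}+1/2$, and $f$ is continuous at both. So by (1),
\[
f(c+(q-k)\alpha)=f(c-k\alpha)=-f(c+k\alpha).
\]
Hence in $S_q(c+\alpha)=\sum_{k=1}^{q}f(c+k\alpha)$ all terms but the last cancel in pairs.
\end{proof}

The rotation maps $A_{n,k}$ to $A_{n,k-1}$ for $k\geq 1$. So by Lemma \ref{lemma:tower}(1), the sum $S_k$ is constant on $A_{n,k}$. Denote its value by $u_n(k)$. Next we compare consecutive towers.

\begin{lemma}\label{lemma:nesting}
Let $n\in\cO$ and $0\leq k<q_n$.
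\begin{enumerate}
\item If $j\in\cK_n$, then $A_{n',k+j}\subset A_{n,k}$.
\item If $0\leq k'<q_{n'}$ and $A_{n',k'}$ meets $A_{n,k}$, then $k'-k\in\cK_n$.
\item The number $u_{n'}(j)$ is the same for all $j\in\cK_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two possible values of $n'$ separately.

\medskip
\noindent\underline{First case: $n'=n+1$}
\medskip

Here (3) is trivial. Let $j=(q_{n+1}-q_n)/2$. Both denominators are odd, so $p_{n+1}-p_n$ is odd, and $j\alpha\equiv\frac12+\frac12(\delta_{n+1}-\delta_n)$. Since $c_{n+1}=c_n+1/2$ in $S^1$, the arcs $A_{n+1,k+j}$ and $A_{n,k}$ have the same midpoint. This gives (1). If $A_{n+1,k'}$ meets $A_{n,k}$, then comparing midpoints gives
\[
\|(k'-k-j)\alpha\|<\tfrac12(|\delta_n|+|\delta_{n+1}|)<|\delta_n|.
\]
Both $k'$ and $k+j$ lie in $[0,q_{n+1})$, so they are equal by \eqref{eqn:best}. This gives (2).

\medskip
\noindent\underline{Second case: $n'=n+2$}
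\medskip

Now $Q=q_{n+1}$ is even and $c_{n+2}=c_n$. The numbers $\delta_n$, $-\delta_{n+1}$, and $\delta_{n+2}$ have the same sign, and $|\delta_n|=a_{n+2}|\delta_{n+1}|+|\delta_{n+2}|$. The arc $A_{n+2,k+bQ}$ runs from $c_n-k\alpha-b\delta_{n+1}$ to $c_n-k\alpha-b\delta_{n+1}+\delta_{n+2}$, so it lies in $A_{n,k}$ for $0\leq b\leq a_{n+2}$. This gives (1).

In the situation of (2), we have $(k'-k)\alpha\equiv\eta$, where $\eta=\lambda'\delta_{n+2}-\lambda\delta_n$ for some $\lambda,\lambda'\in(0,1)$. Write $(k'-k,\eta)=a(q_n,\delta_n)+b(Q,\delta_{n+1})$ with $a,b\in\Z$. Then
\[
-q_n<aq_n+bQ<q_n+a_{n+2}Q,\qquad
-|\delta_n|<a|\delta_n|-b|\delta_{n+1}|<|\delta_n|-a_{n+2}|\delta_{n+1}|.
\]
If $a\geq1$, the two upper bounds give $b<a_{n+2}$ and $b>a_{n+2}$. If $a\leq-1$, the two lower bounds give $b>0$ and $b<0$. So $a=0$, and the first pair of inequalities gives $0\leq b\leq a_{n+2}$. This proves (2).

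For (3), let $1\leq b\leq a_{n+2}$ and $z\in A_{n+2,bQ}$. Then $u_{n+2}(bQ)-u_{n+2}((b-1)Q)=S_Q(z)$, and we must show that this is zero. As $p_{n+1}$ is odd, we have $(Q/2)\alpha\equiv\frac12+\frac12\delta_{n+1}$, and so
\[
S_Q(z)=S_{Q/2}(z)-S_{Q/2}\big(z+\tfrac12\delta_{n+1}\big).
\]
If this is not zero, then $w+i\alpha\in\{0,1/2\}$ for some $0\leq i<Q/2$ and some $w=z+\lambda\delta_{n+1}$ with $0\leq\lambda\leq1/2$. By (1), the arc $A_{n,0}$ contains $z$ and $z+\delta_{n+1}$, so it contains $w$ and $w+\frac12\delta_{n+1}$. But either
\[
w=c_n-i\alpha\qquad\text{or}\qquad w+\tfrac12\delta_{n+1}=c_n+(Q/2-i)\alpha.
\]
In both cases $0<\|l\alpha\|<|\delta_n|$ for some $l$ with $|l|\leq Q/2$, contrary to \eqref{eqn:best}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chains}]
First let $x\notin D$ be upper, and choose $j\in\Z$ with $S_j(x)$ maximal. The function $S_j$ is constant near $x$. So for $l=\pm q_n$ with $n$ large,
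\begin{equation}\label{eqn:localmax}
S_l(x)=S_{l+j}(x)-S_j(t^lx)=S_{l+j}(x)-S_j(x)\leq0.
\end{equation}
By Lemma \ref{lemma:tower}(2), the point $x$ lies in an arc $A_{n,k_n}$ for every large $n\in\cO$. By Lemma \ref{lemma:nesting}(2) the $k_n$ form a chain, and its limit is $x$.

Next let $x=c-k\alpha$ be upper, where $c\in\{0,1/2\}$ and $k\in\Z$. Choose $j$ maximizing $S_j(c+\alpha)$ among $j\geq0$. The forward orbit of $c+\alpha$ avoids $0$ and $1/2$, so \eqref{eqn:localmax} holds at the point $c+\alpha$ for $l=q_n$ with $n$ large. Lemma \ref{lemma:tower}(3) then gives $f(c+\delta_n)=-1$, that is, $c_n=c$, for all large $n\in\cO$. Whenever this last condition holds, for large $n$ we have $n'=n+2$, and $\cK_n$ contains $0$ and $q_{n'}-q_n$. Then $c-k\alpha$ is the limit of the chain $k_n=k$ if $k\geq0$, and of the chain $k_n=q_n+k$ if $k<0$.

For both statements of the proposition, it remains to show that the limit of any chain is upper. We do this by comparing it with a chain whose limit is known to be upper. On $A_{n,k}$ we have $S_{k-l}=u_n(k)-u_n(l)$ for $0\leq l<q_n$. The limit $x$ of a chain $(k_n)$ lies in the closure of $A_{n,k_n}$, so
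\begin{equation}\label{eqn:window}
\Big|\max_{k_n-q_n<i\leq k_n}S_i(x)-\big(u_n(k_n)-\min_l u_n(l)\big)\Big|\leq V.
\end{equation}
For $j\in\cK_n$, evaluating $S_{k+j}=S_k+S_j\circ t^k$ on $A_{n',k+j}\subset A_{n,k}$ gives $u_{n'}(k+j)=u_n(k)+u_{n'}(j)$. By Lemma \ref{lemma:nesting}(3), the increment $u_{n'}(k_{n'})-u_n(k_n)$ is therefore the same for all chains.

By Lemma \ref{lemma:DK}(2) and the first two paragraphs, some chain has an upper limit point. For that chain, $u_n(k_n)-\min_lu_n(l)$ is bounded, by \eqref{eqn:window}. Hence it is bounded for every chain. So if $x$ is the limit of any chain, then by \eqref{eqn:window} the sums $S_i(x)$ are bounded above on the union of the intervals $k_n-q_n<i\leq k_n$. These intervals contain $0$ and their lengths tend to infinity, so their union contains all positive or all negative integers. By Lemma \ref{lemma:DK}(1), the point $x$ is upper.
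\end{proof}

\section{Background on step functions}\label{sec:background}

In this section $f$ is any step function as in Theorem \ref{theorem:general}, and $D$ is the union of the $r$ orbits that contain its discontinuities. Since $f\neq0$, we have $r\geq1$, and after rotating coordinates we may assume that $0\in D$.

We make $T$ continuous by the usual doubling construction; compare \cite{Keane}. Let $X$ be obtained from $S^1$ by replacing each $b\in D$ with a left copy $b^-$ and a right copy $b^+$. We order $X$ like the interval $[0,1]$, with least element $0^+$ and greatest element $0^-$. In the order topology $X$ is a Cantor set, and the clopen intervals $[b^+,e^-]$ with $b,e\in D$ form a basis. The rotation lifts to a minimal homeomorphism $t$ of $X$. The continuous functions $X\to\Z$ correspond to the step functions with discontinuities in $D$. In particular $T$ lifts to a homeomorphism of
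\[
Y=X\times\Z.
\]
The projection $Y\to S^1\times\Z$ is continuous and proper. So it maps the orbit closure and the $\omega$-limit set of $(x^+,s)$ onto those of $(x,s)$, where $x^+=x$ for $x\notin D$.

We define upper, lower, and oscillating points of $X$ as before, and use the same words for the orbits in $Y$ above them. Inequality \eqref{eqn:DK} extends to $X$ by continuity, so Lemma \ref{lemma:DK}(1) holds on $X$. No point is both upper and lower: otherwise the sums $S_n$ would be uniformly bounded on a dense orbit, and hence on $X$. Thus the heights along an upper orbit are unbounded below in both time directions, and those along a lower orbit are unbounded above in both time directions.

For continuous $h:X\to\Z$, the function $f+h\circ t-h$ is \emph{cohomologous} to $f$. The two skew products on $Y$ are conjugate by $(y,s)\mapsto(y,s+h(y))$. This map commutes with vertical translations and preserves the three types of orbits. The \emph{total jump} of $f$ along a $t$-orbit in $D$ is the sum of $f(b^+)-f(b^-)$ over the points $b$ of that orbit. It is the same for cohomologous functions.

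Choose representatives $\beta_1=0,\beta_2,\ldots,\beta_r$ of the orbits in $D$. We say that $f$ is \emph{reduced} if its discontinuities are among the $r+1$ points $-\alpha,\beta_1,\ldots,\beta_r$. Every $f$ is cohomologous to a reduced function. Indeed, for $b\in D\setminus\{0\}$ and $h=\chi_{[0,b)}$, adding $h\circ t-h$ changes the jumps at $b$, $b-\alpha$, $-\alpha$, and $0$ by $+1$, $-1$, $+1$, and $-1$, respectively. So a jump can be moved along its orbit at the cost of changing the jumps at $0$ and $-\alpha$.

Suppose now that $f$ is reduced. The points $-\alpha,\beta_1,\ldots,\beta_r$ cut each level $X\times\{s\}$ into $r+1$ clopen intervals, which we call \emph{cells}. A real valued function is \emph{cellular} if it is constant on each cell. We order $Y$ first by height and then by the order of $X$. The map $T$ sends each cell onto an interval in a single level, preserving the order. The next two lemmas are versions of familiar facts about interval exchanges.

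\begin{lemma}\label{lemma:cellular}
For every clopen interval $U\subset X$, we have $\chi_{U\times\{0\}}=\phi+\psi\circ T-\psi$ for some compactly supported functions $\phi,\psi$ on $Y$ with $\phi$ cellular.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the vector space of functions of this form. It is invariant under vertical translation, and it contains $\chi_{TE}-\chi_E$ for every compact open $E\subset Y$. For $b\in D$ let $I(b)=\{y\in X:y<b^+\}$, and call $b$ \emph{good} if $\chi_{I(b)\times\{0\}}\in\mathcal A$. As $\chi_{X\times\{0\}}$ is cellular, it suffices to show that every $b\in D$ is good.

Let $R$ be the set of points in the cell of $(b^+,0)$ that precede $(b^+,0)$. Then $I(b)\times\{0\}$ is the disjoint union of $R$ and finitely many cells. Likewise $I(tb)\times\{f(b^+)\}$ is the disjoint union of $TR$ and the $T$-images of finitely many cells. So each of $b$ and $tb$ is good if and only if $\chi_R\in\mathcal A$. The points $\beta_i$ are good, and the lemma follows.
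\end{proof}

A \emph{segment} is a set $P=\{v_0,Tv_0,\ldots,T^{l-1}v_0\}\subset Y$, and its \emph{ends} are $v_0$ and $T^lv_0$. For a segment $P$ define
\[
F_P:Y\to\Z,\qquad F_P(w)=\#\{v\in P: v>w\}.
\]
Let $B=\max|f|$, and let $Y_0\subset Y$ be the set of points of non-negative height.

\begin{lemma}\label{lemma:counting}
If both ends of $P$ have height less than $-B$, then $F_P\circ T-F_P$ is cellular on $Y_0$.
\end{lemma}

\begin{proof}
Write $[v>w]$ for $1$ if $v>w$ and $0$ otherwise. For $w\in Y_0$, both ends of $P$ precede $Tw$. Hence $F_P(Tw)=F_{TP}(Tw)$, and
\[
F_P(Tw)-F_P(w)=\sum_{v\in P}\big([Tv>Tw]-[v>w]\big).
\]
A term vanishes if $v$ and $w$ lie in the same cell. Otherwise it depends only on the two cells, since distinct cells are disjoint intervals and so are their images.
\end{proof}

\section{Orbit closures}\label{sec:closures}

We keep the notation of Section \ref{sec:background}. The following count is the main step toward both Theorem \ref{theorem:closures} and Theorem \ref{theorem:general}.

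\begin{proposition}\label{prop:count}
Suppose that $f$ has non-zero total jump along each of the $r$ orbits in $D$. Then the upper and lower orbits in $Y$ together have at most $r$ distinct closures, up to vertical translation.
\end{proposition}

\begin{proof}
We may assume that $f$ is reduced. An upper orbit attains its maximal height, which we may translate to $0$. So consider points $x_1,\ldots,x_\kappa\in X$ with $\max_{n\in\Z}S_n(x_i)=0$ such that the orbit closures $Z_i$ of $(x_i,0)$ are distinct. Number them so that $Z_j\not\subset Z_i$ for $i<j$. Then $(x_j,0)\notin Z_i$ for $i<j$. So there is a clopen interval $U_j\ni x_j$ such that $U_j\times\{0\}$ is disjoint from $Z_i$ for all $i<j$. In the same way, consider points $x_1',\ldots,x'_{\kappa'}$ with $\min_{n\in\Z}S_n(x_i')=0$ and distinct orbit closures, and choose intervals $U'_j$ for them. We must show that $\kappa+\kappa'\leq r$. By Lemma \ref{lemma:DK}(2), we may assume that $\kappa,\kappa'\geq1$.

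Let $M$ be a large positive integer, depending only on $\alpha$, $f$, and these intervals. Let $N>2M$, and put $\cI=\{M,M+1,\ldots,N-M\}$. For $s\in\cI$, choose a segment $P_{i,s}$ containing $(x_i,s)$ whose ends have height less than $-B$. Also choose a segment $P'_{i,s}$ containing $(x'_i,s)$ whose ends have height greater than $N$. Note that $P_{i,s}$ has maximal height $s$, while $P'_{i,s}$ has minimal height $s$. Consider the square matrices
\begin{equation}\label{eqn:matrices}
\Big(\#\big(P_{i,s}\cap(U_j\times\{s'\})\big)\Big)_{(i,s),(j,s')}
\qquad\text{and}\qquad
\Big(\#\big(P'_{i,s}\cap(U'_j\times\{s'\})\big)\Big)_{(i,s),(j,s')},
\end{equation}
where $s,s'\in\cI$. Their diagonal entries are positive. An entry of the first vanishes if $s'>s$, and an entry of the second vanishes if $s'<s$. Entries of both vanish if $s'=s$ and $j>i$. So both matrices are triangular in a suitable order, and hence invertible.

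Moving the initial point of $P_{i,s}$ slightly changes neither the heights along the segment and at its ends, nor the first matrix. So we may assume that no point of $P_{i,s}$ lies over $D$.

Let $\cW$ be the space of cellular functions on $Y_0$ that vanish at heights greater than $N+B$. Its dimension is $(r+1)(N+B+1)$. We define linear maps
\[
\R^{(\kappa+1)|\cI|}\xrightarrow{\ \Psi\ }\cW\xrightarrow{\ \Lambda\ }\R^{\kappa'|\cI|}.
\]
The map $\Lambda$ records the sums of a function over the segments $P'_{i,s}$. The map $\Psi$ sends a vector with coordinates $\xi_{i,s}$ and $\zeta_s$ to the restriction of $F\circ T-F$ to $Y_0$, where
\[
F=\sum_{i=1}^{\kappa}\sum_{s\in\cI}\xi_{i,s}F_{P_{i,s}}+\sum_{s\in\cI}\zeta_s\,\chi_{X\times\{s\}}.
\]
The function $F$ vanishes at heights greater than $N$. Together with Lemma \ref{lemma:counting}, this shows that $\Psi$ takes values in $\cW$. It also shows that $\Lambda\Psi=0$, because the sum of $F\circ T-F$ over $P'_{i,s}$ is the difference of the values of $F$ at the two ends.

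We claim that $\Lambda$ is surjective. If $M$ is large enough, then Lemma \ref{lemma:cellular} gives $\chi_{U_j'\times\{s'\}}=\phi+\psi\circ T-\psi$, with $\phi$ cellular and with $\phi,\psi$ supported at heights between $s'-M$ and $s'+M$. For $s'\in\cI$, we have $\phi\in\cW$, and $\psi$ vanishes at the ends of every $P'_{i,s}$. So $\Lambda\phi$ is the column $(j,s')$ of the second matrix in \eqref{eqn:matrices}. These columns span, which proves the claim.

We also claim that $\Psi$ is injective. Suppose that $F\circ T=F$ on $Y_0$. Since the segments $P_{i,s}$ do not lie over $D$,
\begin{equation}\label{eqn:nojump}
F(a^-,s)=F(a^+,s)\quad\text{for all } a\in D\setminus\{0\}\text{ and } s\in\Z.
\end{equation}
Fix $b\in D$. Choose $l\geq1$ so that $a=t^{-l}b$ and $t^{2l}a$ are non-zero, and so that all discontinuities of $f$ on this orbit are among $a,ta,\ldots,t^{2l-1}a$. Then $J=S_{2l}(a^+)-S_{2l}(a^-)$ is the total jump, so $J\neq0$. Let $g(s)=F(a^+,s)=F(a^-,s)$. If $s$ and $s+J$ are both at least $2lB$, then the first $2l$ iterates of $(a^+,s)$ and of $(a^-,s+J)$ stay in $Y_0$. They arrive at the two copies of $t^{2l}a$ at the same height. So $g(s)=g(s+J)$ by \eqref{eqn:nojump}. As $g$ vanishes for large $s$, it vanishes for all $s\geq2lB$. Applying $T^l$, we get
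\[
F(b^+,s)=F(b^-,s)=0\quad\text{for all } s\geq3lB.
\]
Here $l$ depends only on $\alpha$, $f$, and $b$. So if $M$ is large enough, then $F$ vanishes at both endpoints of $U_j\times\{s'\}$ for all $j$ and all $s'\in\cI$. Subtracting these two values gives
\[
\sum_{i,s}\xi_{i,s}\,\#\big(P_{i,s}\cap(U_j\times\{s'\})\big)=0.
\]
The first matrix in \eqref{eqn:matrices} is invertible, so all $\xi_{i,s}$ vanish. Then $\zeta_{s'}$ is the value of $F$ at an endpoint of $U_1\times\{s'\}$, so it vanishes too. This proves the claim.

Comparing dimensions, we obtain
\[
(\kappa+1+\kappa')(N-2M+1)\leq(r+1)(N+B+1).
\]
Letting $N\to\infty$ gives $\kappa+\kappa'\leq r$.
\end{proof}

We can now prove Theorems \ref{theorem:closures} and \ref{theorem:general}.

\begin{proof}[Proof of Theorem \ref{theorem:closures}]
Here $f=\chi_{[0,1/2)}-\chi_{[1/2,1)}$. Its sums are unbounded since $T$ has a dense orbit. By Lemma \ref{lemma:DK}(1), the three cases of the theorem correspond to $x$ being oscillating, upper, and lower. The first case is Proposition \ref{prop:oscillating}. The third follows from the second by the symmetry $(x,s)\mapsto(x+1/2,-s)$. So we consider the second case, working in $Y$.

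We have $r=2$, with total jumps $2$ and $-2$. Lower orbits exist, so by Proposition \ref{prop:count} all upper orbits have the same closure up to vertical translation. Hence all orbits of maximal height $L$ have the same closure $Z_L$, and $Z_L=Z_0+L$.

By Corollary \ref{cor:main}(2) there is an upper point $y\notin D$. After moving $y$ along its orbit, we may assume that $S_n(y)\leq0$ for all $n\in\Z$. Lemma \ref{lemma:tower}(2) shows that $T^{q_n}(y,0)\to(y,-1)$ as $n\to\infty$ in $\cO$. Thus $Z_{-1}\subset Z_0$, and so $Z_{L'}\subset Z_L$ whenever $L'\leq L$. It follows that $Z_L$ is the set of all points of $Y$ whose orbit stays at heights at most $L$. Its image in $S^1\times\Z$ is $C_L^+$. This proves the statement about full orbits.

Now suppose that $L=s+\limsup_{n\to+\infty}S_n(x)$ is finite. The $\omega$-limit set of $(x^+,s)$ is closed and invariant and has heights at most $L$, so it is contained in $Z_L$. By compactness of $X$ it contains a point of height $L$, and the orbit closure of that point is $Z_L$. Hence it equals $Z_L$, and $\omega(x,s)=C_L^+$.
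\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:general}(1)]
Let $x\in S^1$ be oscillating, let $v=(x^+,0)$, and let $\Omega\subset Y$ be the $\omega$-limit set of $v$. By Lemma \ref{lemma:DK}(3), the set $\Omega$ meets $\{y\}\times[s,s+V]$ for all $s$ and all $y\notin D$. Since $\Omega$ is closed, the same holds for all $y\in X$. Thus $X$ is covered by the finitely many closed sets $\{y:(y,s)\in\Omega\}$ with $0\leq s\leq V$, and one of them has interior. So the interior $\Omega^\circ$ is non-empty. It is invariant and the orbit of $v$ enters it, so $v\in\Omega^\circ$. Therefore $\Omega$ is the closure of both the forward orbit and the full orbit of $v$.

Suppose that $\Omega+k$ meets $\Omega^\circ$. Then the orbit of $v+k$ enters $\Omega^\circ$, so $v+k\in\Omega$ and $\Omega+k\subset\Omega$. Now $\Omega-k$ meets $\Omega^\circ$ at $v$, so also $\Omega-k\subset\Omega$. Hence $k$ belongs to the group $G=\{k:\Omega+k=\Omega\}$.

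By minimality, $\Omega^\circ$ projects onto $X$. The previous paragraph then shows that the fiber of $\Omega$ over each $y\in X$ is a single coset $h(y)$ of $G$, and that $h$ is locally constant. The fibers are infinite, so $G=m\Z$ with $m\geq1$. Invariance of $\Omega$ gives $f\equiv h\circ t-h\pmod m$. If $m=1$ then $\Omega=Y$, and the forward orbit is dense. On the other hand, if such a congruence holds for any $m\geq2$ and any step function $h$, then $s-h(y)$ is constant modulo $m$ along every orbit, so no orbit is dense.

Finally, the vertical translates of $\Omega$ partition $Y$ into closed invariant sets. The same is true of the orbit closure $\Omega'$ obtained from any other oscillating point. So $\Omega+k\subset\Omega'\subset\Omega+k'$ for some $k$ and $k'$, and these three sets must coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:general}(2)]
Upper and lower orbits both exist, and their closures are not translates of each other. This gives the lower bound.

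Let $D'\subset D$ be the union of the orbits with non-zero total jump, and let $r'$ be their number. If $r'=0$, then a reduced function cohomologous to $f$ has the form $a+b\chi_{[0,1-\alpha)}$ with $a,b\in\Z$. It has mean zero, so it vanishes, and the sums of $f$ are bounded. This is excluded. So $r'\geq1$, and we may choose coordinates with $0\in D'$.

It suffices to count the orbit closures in $Y$ of the upper and lower points of the form $(x^+,s)$. For this we may replace $f$ by a cohomologous reduced function, keeping the same space $Y$. The new function has all its discontinuities in $D'$. So it also defines a skew product on the space $Y'$ obtained by doubling only $D'$. The natural map $Y\to Y'$ is continuous, proper, and equivariant. A point $w\in Y$ that does not lie over $D\setminus D'$ is the only preimage of its image. Hence $w$ lies in the orbit closure of a point $v$ if and only if the same is true of their images in $Y'$.

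By Proposition \ref{prop:count} applied to $Y'$, the upper and lower points that do not lie over $D\setminus D'$ therefore contribute at most $r'$ closures, up to vertical translation. The points $(x^+,s)$ with $x\in D\setminus D'$ form $r-r'$ orbits, up to vertical translation. So the total is at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:general}(3)]
Fix $d\geq1$. We give examples with $r=2d$ and $r=2d+1$. In this proof $t$, $T$, $S_n$, and $D$ refer to $\chi_{[0,1/2)}-\chi_{[1/2,1)}$ and to the periodic continued fraction
\[
\alpha=[0;\overline{1,\,2d-1,\,1}].
\]
Modulo $2d$, we have $q_n\equiv0$ if $n\equiv2\pmod3$, and $q_n\equiv1$ otherwise. By Corollary \ref{cor:main}, all points of $D$ are oscillating, and there are uncountably many upper points. Hence the set
\[
H=\{y\in S^1:S_n(y)\leq0\text{ for all } n\in\Z\}
\]
is disjoint from $D$ and meets uncountably many $t$-orbits. It is compact, since $H\times\{0\}$ is the top level of the closed set $C_0^+$.

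By Lemmas \ref{lemma:tower}(2) and \ref{lemma:nesting}(2), each $y\in H$ lies in the arcs of a chain $(k_n(y))$ starting at $3$. The elements of any one set $\cK_n$ are congruent modulo $d$. So for $y,y'\in H$, the class of $k_n(y)-k_n(y')$ modulo $d$ does not depend on $n$. If $y'=t^ly$, then $y+k_n(y)\alpha$ and $y+(l+k_n(y'))\alpha$ both lie in $A_{n,0}$. By \eqref{eqn:best}, this gives $l=k_n(y)-k_n(y')$ as soon as $q_{n+1}\geq q_n+|l|$. We conclude:
\begin{equation}\label{eqn:phase}
\text{if $y$ and $t^ly$ lie in $H$ and in the same arc $A_{3,k}$, then $d$ divides $l$.}
\end{equation}

\medskip
\noindent\underline{First case: $r=2d$}
\medskip

The map $T^d$ is the skew product of the step function $S_d$ over the rotation $t^d$. This function has mean zero and unbounded sums. It has one discontinuity on each of the $2d$ orbits of $t^d$ in $D$, and no others. Fix $y\in H$. For $0\leq i<d$, let $O_i\subset C_0^+$ be the $T^d$-orbit of $v_i=T^i(y,0)$.

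Suppose that $\overline{O_i}=\overline{O_j}+k$. Then
\begin{equation}\label{eqn:mutual}
v_j+k\in\overline{O_i}\quad\text{and}\quad v_i-k\in\overline{O_j}.
\end{equation}
Both points lie in $C_0^+$, so $k=0$. Applying $T^{-j}$, which is continuous at $v_j$, we find points $T^l(y,0)$ with $l\equiv i-j\pmod d$ arbitrarily close to $(y,0)$. These have height $0$, so $t^ly\in H$, and \eqref{eqn:phase} gives $i=j$. Thus the upper orbits of $T^d$ have at least $d$ closures up to vertical translation. The point $y+1/2$ gives $d$ more closures of lower orbits, for a total of $2d$.

\medskip
\noindent\underline{Second case: $r=2d+1$}
\medskip

Choose $b\in H$ and $e\in D$ such that the arc $(b,e]$ is disjoint from $H$. Choose the point $y\in H$ above outside the $t$-orbit of $b$. Let $h=\chi_{[b,e)}$ and $\Phi(x,s)=(x,s+h(x))$. Then $\Phi T^d\Phi^{-1}$ is the skew product of $S_d+h\circ t^d-h$ over $t^d$. The discontinuities of this function lie on exactly $2d+1$ orbits of $t^d$, namely those in $D$ and that of $b$.

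The map $\Phi$ commutes with vertical translations and is a homeomorphism away from the fibers over $b$ and $e$. So $\overline{\Phi O_i}=\overline{\Phi O_j}+k$ still implies \eqref{eqn:mutual}, and likewise for the lower orbits. Hence the images under $\Phi$ of the $2d$ orbits from the first case still have distinct closures up to vertical translation.

Let $O\subset C_0^+$ be the $T^d$-orbit of $(b,0)$. Its image $\Phi O$ is an upper orbit. Suppose that $\overline{\Phi O}=\overline{\Phi O_i}+k$. The points of $O_i$ of height $0$ lie over $H\setminus\{b\}$, where $h=0$. So $\Phi O_i$ has heights at most $0$. Since $\Phi O$ contains $(b,1)$, we get $k\geq1$. But $v_i+k\in\overline O\subset C_0^+$, which forces $k\leq0$. This contradiction shows that $\overline{\Phi O}$ is a further closure, for a total of $2d+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J.~Aaronson and M.~Keane. The visits to zero of some deterministic random walks. \emph{Proc. London Math. Soc. (3)}, 44:535--553, 1982.

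\bibitem{BR} M.~Boshernitzan and D.~Ralston. Continued fractions and heavy sequences. \emph{Proc. Amer. Math. Soc.}, 137:3177--3185, 2009.

\bibitem{CR} L.~Chen and A.~J. Rasmussen. Irrational rotations and $2$-filling rays. \emph{Ergodic Theory Dynam. Systems}, doi:10.1017/etds.2024.80. arXiv:2403.00097, 2024.

\bibitem{CK} J.-P. Conze and M.~Keane. Ergodicit\'e d'un flot cylindrique. In \emph{S\'eminaire de Probabilit\'es I}, Universit\'e de Rennes, 1976.

\bibitem{DS} D.~Dolgopyat and O.~Sarig. Generic points on the staircase and irregularities in uniform distribution. arXiv:2609.33590, 2026.

\bibitem{FLM} J.~Farre, O.~Landesberg, and Y.~Minsky. Classification of horocycle orbit closures in $\Z$-covers. arXiv:2409.10004, 2024.

\bibitem{Fokkink} R.~Fokkink. On the automaticity of zeros of deterministic random walks. arXiv:2612.33655, 2026.

\bibitem{Herman} M.~R. Herman. Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 49:5--233, 1979.

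\bibitem{Katok} A.~B. Katok. Invariant measures of flows on orientable surfaces. \emph{Dokl. Akad. Nauk SSSR}, 211:775--778, 1973.

\bibitem{Keane} M.~Keane. Interval exchange transformations. \emph{Math. Z.}, 141:25--31, 1975.

\bibitem{Khinchin} A.~Ya. Khinchin. \emph{Continued fractions}. University of Chicago Press, 1964.

\bibitem{Krygin} A.~B. Krygin. $\omega$-limit sets of smooth cylindrical cascades. \emph{Math. Notes}, 23:479--485, 1978.

\bibitem{MS} S.~Matsumoto and M.~Shishikura. Minimal sets of certain annular homeomorphisms. \emph{Hiroshima Math. J.}, 32:207--215, 2002.

\bibitem{Peres} Y.~Peres. A combinatorial application of the maximal ergodic theorem. \emph{Bull. London Math. Soc.}, 20:248--252, 1988.

\bibitem{Ralston} D.~Ralston. $1/2$-heavy sequences driven by rotation. arXiv:1106.0577, 2011.

\bibitem{YZ} J.~Ying and Y.~Zheng. On the one-sided boundedness of the local discrepancy of $\{n\alpha\}$-sequences. arXiv:2210.08441, 2022.

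\end{thebibliography}

\end{document}
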